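\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\dv}{\mathbf}

\begin{document}

\title{On Cloud Radio Access Networks with Oblivious Relays: A Short Proof of the Capacity Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the uplink of a cloud radio access network whose relays do not know the users' codebooks. Estella Aguerri, Zaidi, Caire and Shamai determined its capacity region when the relay observations are conditionally independent given the channel inputs. We give a short, self-contained proof of their theorem, for any number of users and relays and with time-sharing. In the direct part, each relay selects a description by a race among exponential clocks and sends the rounded reading of the winning clock. This one operation replaces both the quantization codebook and Wyner--Ziv binning. Its analysis uses Markov's inequality, a union bound and the weak law of large numbers, with no typical sets and no covering, packing or Markov lemma. In the converse, the relay messages themselves are the auxiliary variables, and a single chain of inequalities handles every cut. The direct part also gives a finite-blocklength bound for general discrete memoryless channels.
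\end{abstract}

\section{Introduction}

In the uplink of a cloud radio access network (CRAN), the base stations act as relays. They describe what they receive, over noiseless links of limited rate, to a central processor (CP) that decodes all users. Such a relay is easiest to deploy if it needs no knowledge of the users' codes. Sanderovich, Shamai, Steinberg and Kramer~\cite{SSSK} formalized this constraint, called \textit{oblivious processing}, by drawing the codebook at random and hiding it from the relays. Simeone, Erkip and Shamai~\cite{SES} added a time-sharing sequence known to all terminals. For this model, Estella Aguerri, Zaidi, Caire and Shamai~\cite[Theorem 1]{EZCS} found the capacity region whenever the relay observations are independent given the inputs.

The techniques available for the direct part fall into two classes. Those of the first class use joint typicality. In~\cite{EZCS}, as in~\cite{SSSK}, each relay covers its observation with a random quantization codebook and bins the codewords, and the CP looks for a jointly typical tuple; see also~\cite{GHK}. Since the relays quantize separately, a Markov lemma for several encoders is needed to know that the correct tuple is typical~\cite{SSSK,EGK}. One may instead appeal to noisy network coding~\cite{NNC}, whose proof uses typicality over many blocks. Techniques of the second class avoid the Markov lemma by simulating the test channel. Yassaee, Aref and Gohari~\cite{OSRB} do so approximately, with a second layer of random binning. The Poisson functional representation of Li and El Gamal~\cite{SFRL} does so exactly, and Li and Anantharam~\cite{PML} built their matching lemma on it. The works closest to ours are those of Liu and Li~\cite{LL} and of Liu, Heidari Advary and Li~\cite{LAL}. The former treats general acyclic networks by combining the matching lemma with a refinement lemma and a choice of decoding order. The latter treats one user and one oblivious relay.

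The converse in~\cite{EZCS} is modeled on that of Courtade and Weissman~\cite{CW} for the Chief Executive Officer (CEO) problem under logarithmic loss. Its key step, conditioning on the hidden source at all times but one, is also central to the outer bound of Wagner and Anantharam~\cite{WA}.

In this work, we prove the capacity theorem from first principles. The main simplification is in the direct part. We simulate the test channel by the exponential race of~\cite{SFRL}, and observe that the race already contains the hash that the relay needs: the winner's clock reading, rounded. A second binning, a matching lemma and a decoding order then all become unnecessary. To our knowledge, this use of the clock reading is new. The converse is a shorter arrangement of ideas from~\cite{WA,CW,EZCS}. Apart from elementary probability and the basic properties of entropy, including Fano's inequality, the only result that we quote is Carath\'eodory's theorem.

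\subsection*{Outline and Notation}

Section~\ref{sec:model} defines the model. Section~\ref{sec:main} states the capacity theorem and a finite-blocklength bound, and compares the proof with earlier ones. The proofs are in the appendices.

All alphabets are finite and logarithms are in base two. The users and relays are indexed by $\mc L=[1\!:\!L]$ and $\mc K=[1\!:\!K]$. Throughout, $\mc T$ is a \textit{non-empty} subset of $\mc L$ and $\mc S$ is an arbitrary subset of $\mc K$. We write $X_{\mc T}=(X_t)_{t\in\mc T}$, and omit the subscript for the full set, as in $X=X_{\mc L}$ and $U=U_{\mc K}$. For rates, $R_{\mc T}=\sum_{t\in\mc T}R_t$ and $C_{\mc S}=\sum_{s\in\mc S}C_s$. Boldface denotes a sequence of length $n$, such as $\dv X_l=(X_{l,1},\ldots,X_{l,n})$, and $\dv X_{l,\setminus i}$ is this sequence without its $i$th letter. A single-letter pmf with boldface arguments means its $n$-fold product.

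\section{System Model}\label{sec:model}

The $L$ users reach the $K$ relays through a discrete memoryless (DM) channel $p(y|x)$. Relay $k$ has a noiseless link of capacity $C_k\geq0$ to the CP. The model is that of~\cite[Section II]{EZCS}, except that we identify each codebook with its index.

\subsection{Formal Definitions}

An $(n,R_1,\ldots,R_L)$ code is specified by pmfs $p(q)$ and $p(x_l|q)$, relaying functions $\phi_k$ and a decoding function $g$. It operates as follows.
\begin{enumerate}
\item \textit{Time-sharing sequence:} $\dv Q$ is i.i.d.\ with pmf $p(q)$ and is known to every terminal.
\item \textit{Messages and codebooks:} User $l$ has a random codebook $F_l=(\dv X_l(m_l))_{m_l}$ with $\lceil 2^{nR_l}\rceil$ codewords. Given $\dv Q=\dv q$, all codewords of all users are independent, and those of user $l$ have pmf $p(\dv x_l|\dv q)$. The messages $M_l$ are uniform, and independent of each other and of $(F,\dv Q)$. User $l$ sends $\dv X_l=\dv X_l(M_l)$.
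\item \textit{Relaying functions:} Relay $k$ sends $J_k=\phi_k(\dv Y_k,\dv Q)\in[1\!:\!N_k]$, where $N_k=\lfloor2^{nC_k}\rfloor$.
\item \textit{Decoding function:} The CP outputs $\hat M=g(J,F,\dv Q)$.
\end{enumerate}
The error probability $P_e=\Pr\{\hat M\neq M\}$ is averaged over the codebooks as well. It is convenient to allow $R_l<0$ in a code. Like $R_l=0$, this means that user $l$ has one message.

\begin{definition}
A non-negative tuple $(R_1,\ldots,R_L)$ is achievable if there are $(n,R_1,\ldots,R_L)$ codes with $n\to\infty$ and $P_e\to0$. The capacity region $\mc C$ is the closure of the set of achievable tuples.
\end{definition}

\begin{definition}
A pmf of $(Q,X,Y,U)$, with arbitrary finite alphabets for $Q,U_1,\ldots,U_K$, is admissible if it has the form
\begin{equation}\label{eq:pmf}
p(q)\prod_{l=1}^Lp(x_l|q)\;p(y|x)\prod_{k=1}^Kp(u_k|y_k,q).
\end{equation}
\end{definition}

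\subsection{Some Useful Implications}

Given $M$ and $\dv Q$, each transmitted codeword is one specified entry of a codebook with independent entries, and the channel acts on these entries only. Hence, for any code:
\begin{enumerate}
\item[(P1)] The triples $(Q_i,X_{\mc L,i},Y_{\mc K,i})$, $i\in[1\!:\!n]$, are i.i.d.\ with pmf $p(q)\prod_lp(x_l|q)\,p(y|x)$.
\item[(P2)] Given $(\dv X,\dv Q)$, the outputs $\dv Y$, and thus $J$, are independent of $(M,F)$.
\item[(P3)] Given $(M,\dv Q,\dv X,\dv Y)$, the codewords that were not sent are still independent, with pmfs $p(\dv x_l|\dv Q)$.
\end{enumerate}

\section{Discrete Memoryless Model}\label{sec:main}

\subsection{Capacity Region under Conditional Independence}

Suppose that the channel satisfies
\begin{equation}\label{eq:ci}
p(y|x)=\prod_{k=1}^Kp(y_k|x).
\end{equation}
For an admissible pmf $p$, define
\begin{equation}\label{eq:f}
f_{\mc T,\mc S}(p):=\sum_{s\in\mc S}\big[C_s-I(Y_s;U_s|X,Q)\big]+I(X_{\mc T};U_{\mc S^c}|X_{\mc T^c},Q).
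\end{equation}

\begin{theorem}[{\cite[Theorem 1]{EZCS}}]\label{th:main}
If~\eqref{eq:ci} holds, then $\mc C$ is the set of non-negative tuples $(R_1,\ldots,R_L)$ for which some admissible pmf $p$ satisfies
\begin{equation}\label{eq:region}
R_{\mc T}\leq f_{\mc T,\mc S}(p)\qquad\text{for all non-empty }\mc T\subseteq\mc L\text{ and all }\mc S\subseteq\mc K.
\end{equation}
\end{theorem}

\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

The bound has a second form. Under~\eqref{eq:ci} the $U_k$ are independent given $(X,Q)$, and $I(Y_s;U_s|X,Q)=H(U_s|X,Q)-H(U_s|Y_s,Q)$. Therefore
\begin{equation}\label{eq:entropy}
f_{\mc T,\mc S}(p)=\sum_{s\in\mc S}\big[C_s+H(U_s|Y_s,Q)\big]+H(U_{\mc S^c}|X_{\mc T^c},Q)-H(U|X,Q).
\end{equation}

\begin{remark}
Equation~\eqref{eq:entropy} explains the coding scheme. Relay $k$ gives every sequence in $\mc U_k^n$ an exponential clock, and selects the sequence with the smallest ratio of clock reading to $p(\dv u_k|\dv y_k,\dv q)$. The winner has exactly the law of the test channel, so neither covering nor a Markov lemma is needed. Its reading is roughly $2^{-nH(U_k|Y_k,Q)}$, so $nC_k$ bits specify that reading to a resolution of roughly $2^{-n[C_k+H(U_k|Y_k,Q)]}$. Any other given sequence shows the same rounded reading with probability at most this resolution. The link therefore acts as a hash of rate $C_k+H(U_k|Y_k,Q)$, which is the bracket in~\eqref{eq:entropy}. What remains is hash-and-forward, in the manner of Cover and Kim~\cite{CK}, with a pairwise error bound as in Gallager~\cite{Gal}.
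\end{remark}

\begin{remark}
The race itself, and the fact that conditioning on the winner only delays the other clocks, come from~\cite{SFRL,PML}. The difference lies in what is sent. In~\cite{SFRL} the encoder sends the rank of the winner's arrival time, which identifies the winner. In the Wyner--Ziv scheme of~\cite{PML} it sends an independent uniform mark, and the decoder runs a second race. Here the reading is both the selection variable and the bin index, and one lemma about one race (Lemma~\ref{lem:race}) suffices for any $L$ and $K$.
\end{remark}

\begin{remark}
The converse in~\cite{EZCS} uses the auxiliaries $(J_k,Y_{k,1},\ldots,Y_{k,i-1})$. It first derives an equivocation bound that imitates logarithmic loss, and then treats $\mc S=\emptyset$ and $\mc S\neq\emptyset$ separately. We take $U_k=J_k$, obtain the $n$-letter version of~\eqref{eq:region} directly from Fano's inequality, and reduce its two terms to single letters by the two sides of one inequality. That the past observations can be dropped was already observed in~\cite{WA}. Either converse leads only to the closure of the region~\eqref{eq:region}. Since the theorem takes no closure, we include the routine proof that the region is closed, a step left implicit in~\cite{EZCS}.
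\end{remark}

\subsection{An Inner Bound for the General DM CRAN Model}

The direct part follows from the next bound, which does not require~\eqref{eq:ci}.

\begin{theorem}\label{th:inner}
Fix $n$, rates $R_1,\ldots,R_L$, an admissible pmf and numbers $\Delta_1,\ldots,\Delta_K>0$. Let $(\dv Q,\dv X,\dv Y,\dv U)$ consist of $n$ i.i.d.\ samples from this pmf, and put
\begin{equation}\label{eq:AB}
A_k:=\frac{p(\dv U_k|\dv Y_k,\dv Q)}{N_k\Delta_k},\qquad
B_{\mc T,\mc S}:=2^{nR_{\mc T}}\,\frac{p(\dv U_{\mc S^c}|\dv X_{\mc T^c},\dv Q)}{p(\dv U|\dv X,\dv Q)}\prod_{s\in\mc S}\Delta_s .
\end{equation}
Then there is an $(n,R_1,\ldots,R_L)$ code with
\begin{equation}\label{eq:oneshot}
P_e\leq\mathrm E\Big[\min\Big\{1,\ \sum_kA_k+\sum_{\mc T,\mc S}B_{\mc T,\mc S}\Big\}\Big].
\end{equation}
\end{theorem}

\begin{proof}
See Appendix~\ref{app:inner}.
\end{proof}

\begin{remark}
For a general channel, the right side of~\eqref{eq:entropy} equals
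\[
C_{\mc S}-I(Y_{\mc S};U_{\mc S}|X,U_{\mc S^c},Q)+I(X_{\mc T};U_{\mc S^c}|X_{\mc T^c},Q).
\]
The direct part of Theorem~\ref{th:main} uses only the form~\eqref{eq:entropy}, so it also proves the general inner bound~\cite[Theorem 2]{EZCS}.
\end{remark}

\section{Concluding Remarks}

The proof rests on two elementary facts: the exponential distribution is memoryless, and the information that a message carries about one of several independent letters grows as the other letters are revealed. The first gives the direct part for every DM channel. The second gives the converse when the relay observations are conditionally independent. We have not addressed the Gaussian results of~\cite{EZCS}, or the capacity region when~\eqref{eq:ci} fails.

\appendices

\section{Proof of Theorem~\ref{th:main}}\label{app:main}

\subsection{Proof of Direct Part of Theorem~\ref{th:main}}

Let $(R_1,\ldots,R_L)$ and $p$ satisfy~\eqref{eq:region}. Fix $\delta>0$ and put $\eta=(K+1)\delta$. Apply Theorem~\ref{th:inner} with the rates $R_l-\eta$ and
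\[
\Delta_k=2^{-n[C_k+H(U_k|Y_k,Q)-\delta]}.
\]
By the weak law of large numbers and~\eqref{eq:entropy}, we have, in probability,
\[
\tfrac1n\log A_k\to-\delta,\qquad
\tfrac1n\log B_{\mc T,\mc S}\to R_{\mc T}-f_{\mc T,\mc S}(p)-|\mc T|\eta+|\mc S|\delta\leq-\delta .
\]
The minimum in~\eqref{eq:oneshot} is bounded and tends to zero in probability, so $P_e\to0$. Thus the rates $\max\{R_l-\eta,0\}$ are achievable. Letting $\delta\to0$ gives $(R_1,\ldots,R_L)\in\mc C$.\qed

\subsection{Proof of Converse Part of Theorem~\ref{th:main}}

Two standard facts are needed. The first is a form of Han's inequality~\cite{Han}.

\begin{lemma}\label{lem:han}
If $Z_1,\ldots,Z_n$ are independent given $V$, then for any $W$,
\[
\sum_{i=1}^nI(Z_i;W|V)\leq I(\dv Z;W|V)\leq\sum_{i=1}^nI(Z_i;W|\dv Z_{\setminus i},V).
\]
\end{lemma}

\begin{proof}
For $i\notin\mc I$, independence gives $I(Z_i;W|Z_{\mc I},V)=I(Z_i;W,Z_{\mc I}|V)$, which is non-decreasing in the set $\mc I$. The three expressions are the sums of this quantity over $i$, with $\mc I=\emptyset$, $\mc I=[1\!:\!i-1]$ and $\mc I=[1\!:\!n]\setminus\{i\}$, respectively.
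\end{proof}

\begin{lemma}\label{lem:compact}
Let $f(p)=(f_{\mc T,\mc S}(p))_{\mc T,\mc S}$. The set $\mc V=\{f(p):p\text{ admissible}\}$ is convex and compact.
\end{lemma}

\begin{proof}
See Appendix~\ref{app:compact}.
\end{proof}

Take a sequence of $(n,R_1,\ldots,R_L)$ codes with $P_e\to0$. By Fano's inequality, $H(M|J,F,\dv Q)\leq n\epsilon_n$ with $\epsilon_n\to0$. For all $\mc T$ and $\mc S$,
\begin{align}
n(R_{\mc T}-\epsilon_n)
&\leq H(J|M_{\mc T^c},F,\dv Q)-H(J|M,F,\dv Q)\label{eq:c1}\\
&\leq H(J|\dv X_{\mc T^c},\dv Q)-H(J|\dv X,\dv Q)\label{eq:c2}\\
&\leq nC_{\mc S}+H(J_{\mc S^c}|\dv X_{\mc T^c},\dv Q)-H(J|\dv X,\dv Q)\label{eq:c3}\\
&=\sum_{s\in\mc S}\big[nC_s-I(\dv Y_s;J_s|\dv X,\dv Q)\big]+I(\dv X_{\mc T};J_{\mc S^c}|\dv X_{\mc T^c},\dv Q).\label{eq:c4}
\end{align}
The right side of~\eqref{eq:c1} is $I(M_{\mc T};J|M_{\mc T^c},F,\dv Q)$, and $H(M_{\mc T}|M_{\mc T^c},F,\dv Q)\geq nR_{\mc T}$. Step~\eqref{eq:c2} uses (P2) and the fact that each $\dv X_l$ is a function of $(M_l,F_l)$. Step~\eqref{eq:c3} uses $H(J_{\mc S})\leq nC_{\mc S}$. Step~\eqref{eq:c4} holds because the $J_k$ are independent given $(\dv X,\dv Q)$, by~\eqref{eq:ci}, and $J_s$ is a function of $(\dv Y_s,\dv Q)$.

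Let $V_i:=(\dv Q,\dv X_{\mc L,\setminus i})$. By (P1), the letters of $\dv Y_s$ are independent given $(\dv X,\dv Q)$, and those of $\dv X_{\mc T}$ are independent given $(\dv X_{\mc T^c},\dv Q)$. The left and right inequalities of Lemma~\ref{lem:han} give, respectively,
\begin{align}
I(\dv Y_s;J_s|\dv X,\dv Q)&\geq\sum_{i=1}^nI(Y_{s,i};J_s|X_{\mc L,i},V_i),\label{eq:h1}\\
I(\dv X_{\mc T};J_{\mc S^c}|\dv X_{\mc T^c},\dv Q)&\leq\sum_{i=1}^nI(X_{\mc T,i};J_{\mc S^c}|X_{\mc T^c,i},V_i).\label{eq:h2}
\end{align}

Let $p_i$ be the pmf of $(V_i,X_{\mc L,i},Y_{\mc K,i},J)$, in the roles of $(Q,X,Y,U)$. It does not depend on $(\mc T,\mc S)$, and it is admissible. Indeed, condition on $V_i$. By (P1) and~\eqref{eq:ci}, the pair $(X_{\mc L,i},Y_{\mc K,i})$ has pmf $\prod_lp(x_l|Q_i)\,p(y|x)$, and the $K$ sequences $\dv Y_{k,\setminus i}$ are independent of this pair and of each other. So $J_k=\phi_k(\dv Y_k,\dv Q)$ is the output of a test channel with input $(Y_{k,i},V_i)$ and private noise $\dv Y_{k,\setminus i}$.

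Substituting~\eqref{eq:h1} and~\eqref{eq:h2} into~\eqref{eq:c4} gives
\[
R_{\mc T}-\epsilon_n\leq\frac1n\sum_{i=1}^nf_{\mc T,\mc S}(p_i)\qquad\text{for all }\mc T,\mc S,
\]
and $\frac1n\sum_if(p_i)\in\mc V$ by convexity. Hence, for every tuple in $\mc C$ and every $\epsilon>0$, some $v\in\mc V$ satisfies $R_{\mc T}\leq v_{\mc T,\mc S}+\epsilon$ for all $\mc T,\mc S$. Since $\mc V$ is compact, the same holds with $\epsilon=0$, which is~\eqref{eq:region}.\qed

\section{Proof of the Inner Bound in Theorem~\ref{th:inner}}\label{app:inner}

We first describe a single race.

\begin{lemma}\label{lem:race}
Let $\pi$ be a pmf on a finite set, and let $E(a)$, for $a$ in this set, be independent exponential variables of mean one. For $\Delta>0$, put
\[
W=\operatorname*{arg\,min}_{a:\,\pi(a)>0}\frac{E(a)}{\pi(a)},\qquad b(a)=\lceil E(a)/\Delta\rceil .
\]
Then $W$ has pmf $\pi$. Moreover, if $\pi(a)>0$, $a'\neq a$ and $N$ is a positive integer, then
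\begin{align}
\Pr\{b(a)>N\mid W=a\}&\leq\pi(a)/(N\Delta),\label{eq:overflow}\\
\Pr\{b(a')=b(a)\mid W=a\}&\leq\Delta.\label{eq:collision}
\end{align}
\end{lemma}

\begin{proof}
Ties have probability zero. Given $E(a)=t$, we have $W=a$ exactly when $E(a')>t\pi(a')/\pi(a)$ for all $a'\neq a$. The joint density of $\{W=a,\ E(a)=t\}$ is therefore
\[
e^{-t}\prod_{a'\neq a}e^{-t\pi(a')/\pi(a)}=e^{-t/\pi(a)},\qquad t>0.
\]
So $\Pr\{W=a\}=\pi(a)$, and given $W=a$ the variable $E(a)$ has mean $\pi(a)$. Markov's inequality for the event $E(a)>N\Delta$ gives~\eqref{eq:overflow}.

Given $W=a$ and $E(a)=t$, the variable $E(a')$ is an exponential conditioned to exceed a constant. By memorylessness it is a shifted exponential, so its density is at most one. The event $b(a')=b(a)$ confines it to an interval of length $\Delta$ determined by $t$. This gives~\eqref{eq:collision}.
\end{proof}

\noindent\textit{Codebook Generation:} The users' codebooks are drawn as the model prescribes, with the given $p(q)$ and $p(x_l|q)$. Independently of all else, draw i.i.d.\ exponential clocks $E_k(\dv u_k)$ of mean one, for $k\in\mc K$ and $\dv u_k\in\mc U_k^n$. Put $b_k(\dv u_k)=\lceil E_k(\dv u_k)/\Delta_k\rceil$. The clocks are known to the relays and the CP.

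\medskip
\noindent\textit{Oblivious Processing at Relay $k$:} The relay selects
\[
\dv U_k=\operatorname*{arg\,min}_{\dv u_k}\frac{E_k(\dv u_k)}{p(\dv u_k|\dv Y_k,\dv Q)}
\qquad\text{and sends}\qquad J_k=\min\{b_k(\dv U_k),N_k\}.
\]

\noindent\textit{Decoding at CP:} Among the pairs $(m',\dv u')$ with $b_k(\dv u_k')=J_k$ for all $k$, the CP finds one that maximizes $p(\dv u'|\dv X(m'),\dv Q)$, and outputs $m'$. Ties and an empty list are resolved by any fixed rule.

\medskip
\noindent\textit{Error Analysis:} The $K$ races use independent clocks. By (P1) and Lemma~\ref{lem:race}, the tuple $(\dv Q,\dv X,\dv Y,\dv U)$ therefore has exactly the i.i.d.\ law in Theorem~\ref{th:inner}. Condition on a value $(m,\dv q,\dv x,\dv y,\dv u)$ of $(M,\dv Q,\dv X,\dv Y,\dv U)$ that has positive probability. Once $\dv q$ and $\dv y$ are fixed, the event $\dv U_k=\dv u_k$ involves only the clocks of relay $k$. Under the conditioning, the $K$ families of clocks and the unsent codewords thus remain independent. Each family obeys Lemma~\ref{lem:race}, and the unsent codewords obey (P3).

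By~\eqref{eq:overflow}, the probability that $b_k(\dv u_k)>N_k$ for some $k$ is at most $\sum_kA_k$. If this does not happen, the true pair $(m,\dv u)$ is on the CP's list. An error then requires a pair $(m',\dv u')$ with $m'\neq m$ such that
\begin{equation}\label{eq:rival}
b_k(\dv u'_k)=b_k(\dv u_k)\ \text{ for all }k,\qquad p(\dv u'|\dv X(m'),\dv q)\geq p(\dv u|\dv x,\dv q).
\end{equation}
Fix such a pair of indices, and let $\mc T=\{l:m_l'\neq m_l\}$ and $\mc S=\{k:\dv u_k'\neq\dv u_k\}$. By~\eqref{eq:collision}, the first condition in~\eqref{eq:rival} has probability at most $\prod_{s\in\mc S}\Delta_s$. The second is independent of the first. The codewords $\dv X_t(m_t')$, $t\in\mc T$, were not sent, and the others equal $\dv x_{\mc T^c}$. Since the inputs in~\eqref{eq:pmf} are independent given $Q$, the variable $p(\dv u'|\dv X(m'),\dv q)$ has mean $p(\dv u'|\dv x_{\mc T^c},\dv q)$. By Markov's inequality, \eqref{eq:rival} has probability at most
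\[
\frac{p(\dv u'|\dv x_{\mc T^c},\dv q)}{p(\dv u|\dv x,\dv q)}\prod_{s\in\mc S}\Delta_s .
\]
Now sum over the pairs with a given $(\mc T,\mc S)$. Their sequences $\dv u'$ agree with $\dv u$ outside $\mc S$, so for each $m'$ the numerators add up to at most $p(\dv u_{\mc S^c}|\dv x_{\mc T^c},\dv q)$. The number of $m'$ is $\prod_{t\in\mc T}(\lceil2^{nR_t}\rceil-1)\leq2^{nR_{\mc T}}$. The sum is therefore at most $B_{\mc T,\mc S}$.

Hence the conditional error probability is at most $\min\{1,\sum_kA_k+\sum_{\mc T,\mc S}B_{\mc T,\mc S}\}$, and~\eqref{eq:oneshot} holds on average over the clocks. Fix a realization of the clocks for which it holds. Each $J_k$ is then a deterministic function of $(\dv Y_k,\dv Q)$, as the model requires.\qed

\section{Proof of Lemma~\ref{lem:compact}}\label{app:compact}

This is the usual cardinality argument~\cite[Appendix C]{EGK}. We use Carath\'eodory's theorem in two forms~\cite[Section 17]{Roc}: a sum of finitely many vectors in $\mathbb R^D$ is a non-negative combination of at most $D$ of them, and the convex hull of a compact subset of $\mathbb R^D$ is compact.

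Let $d=(2^L-1)2^K$, and let $\mc V_0\subseteq\mathbb R^d$ be the set of vectors $f(p)$ with $Q$ constant. Conditioning on $Q$ averages $f$, so $\mc V$ is the convex hull of $\mc V_0$. It suffices to show that $\mc V_0$ is compact.

Take $Q$ constant and fix $k$. By~\eqref{eq:f}, the vector $f(p)$ depends on the test channel of relay $k$ only through the additive term $\sum_up(u)h(u)$. Here $u$ ranges over $\mc U_k$, and $h(u)\in\mathbb R^d$ has the entries
\[
h_{\mc T,\mc S}(u)=
\begin{cases}
H(Y_k|X,U_k=u),&k\in\mc S,\\
-H(X_{\mc T}|X_{\mc T^c},U_{\mc S^c\setminus\{k\}},U_k=u),&k\notin\mc S,
\end{cases}
\]
with $h(u)=0$ if $p(u)=0$. Apply Carath\'eodory's theorem to the vectors
\[
a_u=\big((p(u|y_k))_{y_k\in\mc Y_k},\ p(u)h(u)\big)\in\mathbb R^{|\mc Y_k|+d}.
\]
It gives weights $\lambda(u)\geq0$, at most $|\mc Y_k|+d$ of them non-zero, with $\sum_u\lambda(u)a_u=\sum_ua_u$. The first $|\mc Y_k|$ coordinates show that $\lambda(u)p(u|y_k)$ is again a test channel. Using it multiplies $p(u)$ by $\lambda(u)$, and leaves the conditional law given $U_k=u$ unchanged for every $u$ that still occurs. The last $d$ coordinates then show that $f(p)$ is unchanged.

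Doing this for each $k$ in turn, we may assume that $|\mc U_k|\leq|\mc Y_k|+d$ for all $k$. Thus $\mc V_0$ is the image of a compact set of pmfs under the continuous map $f$.\qed

\begin{thebibliography}{99}

\bibitem{SSSK} A. Sanderovich, S. Shamai (Shitz), Y. Steinberg, and G. Kramer, ``Communication via decentralized processing,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, no. 7, pp. 3008--3023, 2008.

\bibitem{SES} O. Simeone, E. Erkip, and S. Shamai (Shitz), ``On codebook information for interference relay channels with out-of-band relaying,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, no. 5, pp. 2880--2888, 2011.

\bibitem{EZCS} I. Estella Aguerri, A. Zaidi, G. Caire, and S. Shamai (Shitz), ``On the capacity of cloud radio access networks with oblivious relaying,'' \emph{IEEE Trans. Inf. Theory}, vol. 65, no. 7, pp. 4575--4596, 2019. We refer to the version arXiv:1710.09275.

\bibitem{GHK} S. Ganguly, S.-E. Hong, and Y.-H. Kim, ``On the capacity regions of cloud radio access networks with limited orthogonal fronthaul,'' arXiv:1912.04483.

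\bibitem{EGK} A. El Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge University Press, 2011.

\bibitem{NNC} S. H. Lim, Y.-H. Kim, A. El Gamal, and S.-Y. Chung, ``Noisy network coding,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, no. 5, pp. 3132--3152, 2011.

\bibitem{OSRB} M. H. Yassaee, M. R. Aref, and A. Gohari, ``Achievability proof via output statistics of random binning,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, no. 11, pp. 6760--6786, 2014.

\bibitem{SFRL} C. T. Li and A. El Gamal, ``Strong functional representation lemma and applications to coding theorems,'' \emph{IEEE Trans. Inf. Theory}, vol. 64, no. 11, pp. 6967--6978, 2018.

\bibitem{PML} C. T. Li and V. Anantharam, ``A unified framework for one-shot achievability via the Poisson matching lemma,'' \emph{IEEE Trans. Inf. Theory}, vol. 67, no. 5, pp. 2624--2651, 2021.

\bibitem{LL} Y. Liu and C. T. Li, ``One-shot coding over general noisy networks,'' arXiv:2402.06021.

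\bibitem{LAL} Y. Liu, S. Heidari Advary, and C. T. Li, ``Nonasymptotic oblivious relaying and variable-length noisy lossy source coding,'' arXiv:2501.13582.

\bibitem{CW} T. A. Courtade and T. Weissman, ``Multiterminal source coding under logarithmic loss,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, no. 1, pp. 740--761, 2014.

\bibitem{WA} A. B. Wagner and V. Anantharam, ``An improved outer bound for multiterminal source coding,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, no. 5, pp. 1919--1937, 2008. See also the proof of Theorem 1 in arXiv:cs/0511103.

\bibitem{CK} T. M. Cover and Y.-H. Kim, ``Capacity of a class of deterministic relay channels,'' arXiv:cs/0611053.

\bibitem{Gal} R. G. Gallager, ``A simple derivation of the coding theorem and some applications,'' \emph{IEEE Trans. Inf. Theory}, vol. 11, no. 1, pp. 3--18, 1965.

\bibitem{Han} T. S. Han, ``Nonnegative entropy measures of multivariate symmetric correlations,'' \emph{Information and Control}, vol. 36, no. 2, pp. 133--156, 1978.

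\bibitem{Roc} R. T. Rockafellar, \emph{Convex Analysis}. Princeton University Press, 1970.

\end{thebibliography}

\end{document}
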